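\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,bbm}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainQ}{Rational main results}
\newtheorem*{mainI}{Integral main results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\infl}{infl}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
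\newcommand{\unit}{\mathbbm{1}}
\newcommand{\ihom}{\underline{\hom}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\title{Localizing ideals and conservativity for profinite equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a profinite group. Balchin, Barnes, and Barthel proved that subsets of $\mathrm{Sub}(G)/G$ classify the localizing ideals of rational $G$-spectra exactly when this space is countable. We classify the localizing ideals and the colocalizing coideals for every second countable $G$: both correspond to the $\sigma$-ideals of closed subsets of $\mathrm{Sub}(G)/G$, or equivalently to its sublocales. This range is optimal. Every other profinite group admits a localizing ideal which is not radical, although sublocales continue to classify the radical ones when $G$ has weight less than $\aleph_\omega$.

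We also answer a question that these authors left open in the integral setting. The geometric fixed point functors at the closed subgroups of $G$ are jointly conservative if and only if all Sylow subgroups of $G$ are finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the non-compact objects in the category $\Sp_G$ of genuine $G$-spectra for a profinite group $G$, and in its rationalization $\Sp_{G,\Q}$. The tensor-triangular (tt-)geometry of these categories was developed by Balchin, Barnes, and Barthel \cite{BBB}. We have three aims:
\begin{itemize}
\item To classify the localizing ideals and colocalizing coideals of $\Sp_{G,\Q}$ when this category is not stratified.
\item To determine exactly the groups for which such a classification by supports exists.
\item To decide when geometric fixed points detect the vanishing of $G$-spectra, which is recorded as an open question in \cite{BBB}.
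\end{itemize}

\subsection*{Context}

The compact objects are now understood. In \cite{BBB} the Balmer spectrum of $\Sp_G$ is reduced to the case of finite groups, and that case has recently been settled in \cite{OAI} and \cite{BHLM}. Rationally, the spectrum is the profinite space $\Sub(G)/G$ of conjugacy classes of closed subgroups.

Much less is known about large objects. The main classification theorem of \cite{BBB} says that $\Sp_{G,\Q}$ is stratified in the sense of \cite{BHS}, so that localizing ideals correspond to subsets of $\Sub(G)/G$, if and only if $\Sub(G)/G$ is countable. This condition is restrictive. It fails for $\Z_p^2$, for $\widehat{\Z}$, for $\mathrm{SL}_3(\Z_p)$, and for the absolute Galois group of $\Q$, and no classification is given for these groups.

The same gap occurs in commutative algebra. Stevenson \cite{Ste14,Ste17} showed that the derived category of a commutative von Neumann regular ring is stratified only if the ring is semi-Artinian, and that otherwise some localizing subcategories are not Bousfield classes; see \cite{BGS} for recent work on this obstruction. Pointless topology was brought to bear on non-Noetherian support theory by W.~Sanders \cite{San}, and the frame of radical localizing ideals is studied by Krause and Letz \cite{KL}. We are not aware of an earlier classification of all localizing ideals even for the ring of locally constant functions on the Cantor set.

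\subsection*{Main results}

Our classification replaces subsets by families of closed subsets. A \emph{$\sigma$-ideal} on a compact metrizable space is a non-empty family of closed sets that contains every closed set covered by countably many of its members \cite{KLW}. The countable, the null, and the nowhere dense closed subsets of the Cantor set are examples. On an arbitrary profinite space their role is played by the \emph{localizing families} of \cref{def:family}, which amount to sublocales.

Each closed subset $C\subseteq \Sub(G)/G$ determines a finite localization $\unit_C$ of the rational sphere. For a localizing ideal $\sfL$ we set $\cI(\sfL)=\{C\mid \unit_C\in\sfL\}$.

\begin{mainQ}[\cref{thm:rational,thm:sharp}]
For a profinite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is second countable;
\item $\sfL\mapsto\cI(\sfL)$ is a bijection from the localizing ideals of $\Sp_{G,\Q}$ to the localizing families on $\Sub(G)/G$;
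\item every localizing ideal of $\Sp_{G,\Q}$ is radical;
\item the localizing ideal generated by a rational $G$-spectrum depends only on its homotopy Mackey functors.
\end{enumerate}
In this case the localizing families are the $\sigma$-ideals, and they also classify the colocalizing coideals. If $G$ merely has weight less than $\aleph_\omega$, then the localizing families classify the radical localizing ideals.
\end{mainQ}

All the groups listed above are second countable. If $\Sub(G)/G$ is countable, then a $\sigma$-ideal is determined by its points, and we recover the theorem of \cite{BBB}. For any other second countable group, there are $2^{2^{\aleph_0}}$ localizing ideals with full support. For the remaining groups, the failure of (3) rules out a classification by any support theory with a tensor product formula. We do not classify the non-radical ideals of those groups, and we do not know whether the bound $\aleph_\omega$ for radical ideals can be removed.

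Integrally, the obstruction appears much earlier.

\begin{mainI}[\cref{thm:conservative}]
The geometric fixed point functors $\Phi^H$, for $H$ ranging over all closed subgroups of $G$, are jointly conservative on $\Sp_G$ if and only if every Sylow subgroup of $G$ is finite.
\end{mainI}

Thus, already for $G=\Z_p$, the nilpotence theorem of \cite{BBB} cannot be strengthened to the detection of objects.

\subsection*{Split tensor-triangular geometry}

In \cref{part:split} we isolate the property of $\Sp_{G,\Q}$ that matters: every map between compact objects is a split epimorphism followed by a split monomorphism. We call such tt-categories \emph{split}.

\begin{thmx}[\cref{thm:countable,thm:colocalizing}]
Let $\sfT$ be a split tt-category whose compact objects form an essentially countable category. Then the localizing ideals and the colocalizing coideals of $\sfT$ are both in bijection with the $\sigma$-ideals on the spectrum of the endomorphism ring of the unit.
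\end{thmx}

This includes the derived category of any countable commutative von Neumann regular ring. The proof attaches a closed support to each \emph{element} of a homotopy group. It uses the dimension bounds of Kaplansky and Osofsky \cite{Kap,Oso} and the resulting nilpotence of phantom maps \cite{Chr}. The idea of deducing descent from this nilpotence is taken from Mathew \cite{Mat}.

\begin{thmx}[\cref{thm:example}]
There are a profinite space $P$ of weight $\aleph_1$ and a complex $T$ of modules over $C(P,\Q)$ such that $T\otimes T$ lies in the localizing subcategory generated by the homology of $T$, while $T$ does not.
\end{thmx}

Non-radical ideals are known over rings with many nilpotents \cite{DP}. The ring here is reduced and has global dimension at most two, so a different mechanism is needed. We use Sierpi\'nski's observation on decompositions of $\omega\times\omega_1$ \cite{Sie}. Wiegand \cite{Wie} and Aoki \cite{Aok} use combinatorics of this kind to produce cohomology classes on locally profinite spaces, with larger cardinals in larger degrees. We iterate the construction along a tree, which reaches all degrees with only $\aleph_1$.

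\subsection*{Profinite spectra}

\cref{part:equivariant} applies these results to $\Sp_{G,\Q}$ and then turns to $\Sp_G$. The failure of conservativity for the smaller family of functors indexed by subgroups of finite index is noted in \cite[Section 4]{KMN}. Our counterexample for all closed subgroups is inspired by the non-hypercomplete $K(1)$-local sheaves on $B\Z_p$ of Clausen and Mathew \cite[Section 4]{CM}; see \cite{Fuh} for Borel completeness over profinite groups. Zelmanov's theorem \cite{Zel} lets us treat every group with an infinite Sylow subgroup.

\subsection*{Conventions}

\begin{itemize}
\item A tt-category $\sfT$ is rigidly-compactly generated and comes with a symmetric monoidal $\infty$-categorical enhancement. Its compact objects form $\sfT^\omega$, and $c$ always denotes a compact object.
\item We write $[s,t]$ for homotopy classes of maps, $\ihom$ for the internal hom, $\langle\cE\rangle$ for the localizing ideal generated by $\cE$, and $\sfL^\perp$ for the right orthogonal of $\sfL$.
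\item A localizing ideal $\sfL$ is \emph{radical} if $t\otimes t\in\sfL$ implies $t\in\sfL$. A \emph{colocalizing coideal} is a thick subcategory closed under products and under all functors $\ihom(s,-)$.
\item The \emph{weight} of a profinite group is the number of its open normal subgroups. The group is second countable exactly when its weight is countable.
\end{itemize}

\part{Split tensor-triangular geometry}\label{part:split}

This part does not involve group actions. \cref{sec:split} sets up supports of morphisms, \cref{sec:classification} proves the classification theorems, and \cref{sec:example} constructs the complex that limits their range.

\section{Split categories and supports of morphisms}\label{sec:split}

\subsection{Idempotents and phantom maps}

\begin{definition}
A tt-category $\sfT$ is \emph{split} if every morphism of $\sfT^\omega$ is a split epimorphism followed by a split monomorphism. It has \emph{size at most $\kappa$} if a skeleton of $\sfT^\omega$ has at most $\kappa$ morphisms.
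\end{definition}

Throughout \cref{sec:split,sec:classification}, $\sfT$ is split. The commutative ring $R=[\unit,\unit]$ is then von Neumann regular, so $X=\Spec(R)$ is profinite. A clopen subset $V\subseteq X$ corresponds to an idempotent $\varepsilon_V\in R$ and to a summand $\unit_V$ of $\unit$. For a closed subset $C$ with complement $O$, the finite localization killing the $\unit_V$ with $V\subseteq O$ gives an idempotent triangle \cite{BF}
\[
\unit_O\to\unit\to\unit_C,\qquad \unit_O=\colim_{V\subseteq O}\unit_V,\qquad \unit_C=\colim_{V\supseteq C}\unit_V,
\]
with both colimits taken over clopen sets. We have $\unit_O\otimes\unit_O\simeq\unit_O$ and $\unit_C\otimes\unit_D\simeq\unit_{C\cap D}$.

\begin{recollection}\label{rec:purity}
Let $h\colon\sfT\to\Mod\sfT^\omega$ be the restricted Yoneda functor. It is conservative and preserves filtered colimits. A map $\phi$ is \emph{phantom} if $h(\phi)=0$, and a \emph{pure monomorphism} if $h(\phi)$ is injective. Both classes are stable under tensoring with an object: for compact objects this follows from duality, and every object is a filtered colimit of compact ones.

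An object $e$ is \emph{pure-injective} if $h(e)$ is an injective module. Equivalently, every phantom map to $e$ is zero, or every pure monomorphism out of $e$ splits. Every object admits a pure monomorphism to a pure-injective one \cite[Section 1]{Kra}. Pure-injective objects are closed under products and, by adjunction, under the functors $\ihom(s,-)$.
\end{recollection}

The next lemma is classical in substance \cite{Kap,Oso,Chr}.

\begin{lemma}\label{lem:dimension}
Suppose that $\sfT$ has size at most $\aleph_n$, where $n<\omega$.
\begin{enumerate}
\item The category $\Mod\sfT^\omega$ has global dimension at most $n+1$.
\item Any composite, and hence any tensor product, of $n+2$ phantom maps is zero.
\item If $n=0$, then $h$ is full and essentially surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Auslander's lemma \cite{Aus}: a module with a continuous well-ordered filtration whose quotients have projective dimension at most $k$ has projective dimension at most $k$.

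Since $\sfT$ is split, finitely generated submodules of $h(c)$ are direct summands. A countably generated submodule is an ascending union of summands, hence projective. For $k>0$, a submodule with $\aleph_k$ generators is a continuous union of submodules with at most $\aleph_{k-1}$ generators. By induction and Auslander's lemma, it has projective dimension at most $k$. So every quotient of $h(c)$ has projective dimension at most $n+1$. Every module is filtered by such quotients, which proves (1).

For (2), put $t_0=t$ and choose triangles $p_i\to t_i\to t_{i+1}$, where $p_i$ is a coproduct of compact objects and $h(p_i)\to h(t_i)$ is surjective. A composite of $k$ phantom maps out of $t$ factors through $t\to t_k$. Up to suspension, $h(t_{n+1})$ is an $(n+1)$-st syzygy of $h(t)$, so it is projective. Hence $p_{n+1}\to t_{n+1}$ splits, and $t_{n+1}\to t_{n+2}$ is zero.

For (3), any module has a resolution $0\to h(p')\to h(p)$ with $p,p'$ retracts of coproducts of compact objects. It is therefore realized by the cone of a map $p'\to p$. By the proof of (2), every object $s$ is such a cone. A map $h(s)\to h(t)$ gives a map $p\to t$ that vanishes on $p'$, and this extends over $s$.
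\end{proof}

\subsection{Supports and localizing families}

\begin{definition}
The \emph{support} of a map $\alpha\colon c\to t$ is the closed subset $|\alpha|\subseteq X$ defined by the annihilator of $\alpha$ in $R$. Thus $\varepsilon_V\alpha=0$ if and only if $V\cap|\alpha|=\varnothing$.
\end{definition}

Composition with another map can only shrink the support. Moreover, $|\varepsilon_V\alpha|=V\cap|\alpha|$, and the adjoint $\unit\to c^\vee\otimes t$ has the same support as $\alpha$. The colimit formula for $\unit_C$ shows that $\unit\to\unit_C$ has support $C$, and that every map $c\to\unit_C$ has support inside $C$.

\begin{lemma}\label{lem:pure}
If $\alpha\colon\unit\to t$ has support $C$, then $\alpha\otimes\unit_C$ is a pure monomorphism.
\end{lemma}

\begin{proof}
Write $\alpha$ as a filtered colimit of maps $\alpha_j\colon\unit\to t_j$ with $t_j$ compact. As $\sfT$ is split, there is a clopen set $W_j$ such that $\alpha_j$ vanishes on $\unit_{W_j}$ and is a split monomorphism on the complementary summand. Then $\varepsilon_{W_j}\alpha=0$, so $W_j$ is disjoint from $C$. Hence each $\alpha_j\otimes\unit_C$ is a split monomorphism, and their colimit is pure.
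\end{proof}

\begin{definition}\label{def:family}
A \emph{localizing family} on $X$ is a non-empty set $\cI$ of closed subsets such that:
\begin{enumerate}
\item[(L1)] closed subsets of members of $\cI$ belong to $\cI$;
\item[(L2)] if $C$ is closed, $D\in\cI$, and $C\cap V\in\cI$ for every clopen $V$ disjoint from $D$, then $C\in\cI$.
\end{enumerate}
\end{definition}

Taking $C=D\cup D'$ in (L2) shows that $\cI$ is closed under finite unions.

\begin{remark}
A localizing family defines a nucleus $j(O)=\bigcup\{V\text{ clopen}\mid V\setminus O\in\cI\}$ on the frame of open subsets of $X$, with (L2) expressing idempotence. One recovers $\cI$ as the family of those $C$ with $j(X\setminus C)=X$. Every nucleus arises in this way, since $V\subseteq j(O)$ if and only if $j(O\cup(X\setminus V))=X$. So localizing families correspond to sublocales of $X$, with the order reversed. Our proofs do not use this language.
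\end{remark}

\begin{lemma}\label{lem:baire}
If $X$ is second countable, then the localizing families are the $\sigma$-ideals.
\end{lemma}

\begin{proof}
A $\sigma$-ideal satisfies (L2) because $X\setminus D$ is a countable union of clopen sets. Conversely, let $\cI$ be a localizing family, and let $C$ be a closed set covered by countably many $C_k\in\cI$. Let $O$ be the union of the clopen sets $V$ with $C\cap V\in\cI$. By compactness, every closed subset of $C\cap O$ lies in $\cI$. It thus suffices to show that $D=C\setminus O$ is empty.

If it is not, Baire's theorem gives a clopen set $V$ and an index $k$ with $\varnothing\neq D\cap V\subseteq C_k$. Applying (L2) to $C\cap V$ and $D\cap V$ gives $C\cap V\in\cI$. Then $V\subseteq O$, a contradiction.
\end{proof}

For a localizing family $\cI$ and a localizing ideal $\sfL$, define
\[
\sfT_\cI=\{t\in\sfT\mid |\alpha|\in\cI\text{ for all }\alpha\colon c\to t\},\qquad \cI(\sfL)=\{C\mid\unit_C\in\sfL\}.
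\]

\begin{proposition}\label{prop:basic}
The class $\sfT_\cI$ is a radical localizing ideal, $\cI(\sfL)$ is a localizing family, and $\cI(\sfT_\cI)=\cI$.
\end{proposition}

\begin{proof}
The class $\sfT_\cI$ is closed under suspensions and retracts. It is closed under coproducts because $\cI$ is closed under finite unions. Consider a triangle $t'\to t\to t''$ with $t',t''\in\sfT_\cI$ and a map $\alpha\colon c\to t$. Let $D\in\cI$ be the support of the composite $c\to t''$. For a clopen set $V$ disjoint from $D$, the map $\varepsilon_V\alpha$ lifts to $t'$, so $|\alpha|\cap V\in\cI$. Hence $|\alpha|\in\cI$ by (L2). By duality, $\sfT_\cI$ is closed under tensoring with compact objects, so it is a localizing ideal.

Let $\alpha\colon\unit\to c^\vee\otimes t$ have support $C$. By \cref{lem:pure}, $\alpha\otimes\alpha\otimes\unit_C$ is a pure monomorphism. Therefore any idempotent killing $\alpha\otimes\alpha$ kills $\unit\to\unit_C$, and so $|\alpha\otimes\alpha|=C$. This shows that $\sfT_\cI$ is radical. The supports of maps to $\unit_C$ described above give $\cI(\sfT_\cI)=\cI$.

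Finally, $\cI(\sfL)$ contains $\varnothing$, and (L1) follows from $\unit_C\otimes\unit_D\simeq\unit_{C\cap D}$. For (L2), use the triangle
\[
\colim_{V\cap D=\varnothing}\unit_{C\cap V}\to\unit_C\to\unit_C\otimes\unit_D.\qedhere
\]
\end{proof}

\section{The classification theorems}\label{sec:classification}

\subsection{Localizing ideals}

Given a localizing family $\cI$, put $\sfL_\cI=\langle\unit_C\mid C\in\cI\rangle\subseteq\sfT_\cI$. This ideal is generated by a set. Hence each object $t$ has a Bousfield localization $t\to Lt$, with fiber in $\sfL_\cI$ and $Lt\in\sfL_\cI^\perp$.

\begin{theorem}\label{thm:radical}
Let $\sfT$ be split of size at most $\aleph_n$, where $n<\omega$, and put $d=n+2$. Let $\sfL$ be a localizing ideal and $\cI=\cI(\sfL)$. Then
\[
\sfL_\cI\subseteq\sfL\subseteq\sfT_\cI,\qquad\text{and}\qquad t^{\otimes d^2}\in\sfL_\cI\ \text{ for all }t\in\sfT_\cI.
\]
Consequently, $\sfL\mapsto\cI(\sfL)$ and $\cI\mapsto\sfT_\cI$ are inverse bijections between radical localizing ideals and localizing families.
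\end{theorem}

\begin{proof}
The first inclusion holds by definition. For the second, let $t\in\sfL$, and let $\alpha\colon\unit\to c^\vee\otimes t$ have support $C$. By \cref{lem:pure}, the fiber $\phi\colon f\to\unit_C$ of $\alpha\otimes\unit_C$ is phantom. Its cone lies in $\sfL$. The map $\phi^{\otimes d}\colon f^{\otimes d}\to\unit_C$ has cone in $\sfL$ by the octahedral axiom, and it is zero by \cref{lem:dimension}. So $\unit_C$ is a retract of that cone, and $C\in\cI$.

Now let $t\in\sfT_\cI$, and let $\alpha\colon c\to t$ have support $C$ with complement $O$. The composite $c\otimes\unit_O\to c\to t$ is phantom, because $\alpha$ vanishes on $c\otimes\unit_V$ for each clopen $V\subseteq O$. Its $d$-th tensor power is therefore zero. That power is the restriction of $\alpha^{\otimes d}$ to $c^{\otimes d}\otimes\unit_O$. Hence $\alpha^{\otimes d}$ factors through $c^{\otimes d}\otimes\unit_C\in\sfL_\cI$.

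Put $u=t^{\otimes d}$. Writing $t$ as a filtered colimit of compact objects, we see that every map from a compact object to $u$ factors through some $\alpha^{\otimes d}$. It follows that $\ell\colon u\to Lu$ is phantom, so $\ell^{\otimes d}=0$. The fiber of $\ell^{\otimes d}$ lies in $\sfL_\cI$ and has $u^{\otimes d}=t^{\otimes d^2}$ as a retract.

If $\sfL$ is radical, we conclude that $\sfL=\sfT_\cI$. The last claim now follows from \cref{prop:basic}.
\end{proof}

\begin{theorem}\label{thm:countable}
Let $\sfT$ be split of countable size. Then $\sfL\mapsto\cI(\sfL)$ is a bijection from the localizing ideals of $\sfT$ to the $\sigma$-ideals on $X$. Its inverse sends $\cI$ to $\sfT_\cI=\sfL_\cI$.
\end{theorem}

\begin{proof}
As $R$ is countable, $X$ is second countable. By \cref{lem:baire,prop:basic,thm:radical}, it remains to show that $\sfT_\cI\subseteq\sfL_\cI$. Let $t\in\sfT_\cI$, so that $Lt\in\sfT_\cI$ as well. Let $\alpha\colon c\to Lt$ have support $C\in\cI$. The complement $O$ of $C$ is a countable disjoint union of clopen sets $V_k$, so $\unit_O\simeq\bigoplus_k\unit_{V_k}$. Hence $\alpha$ vanishes on $c\otimes\unit_O$, and it factors through $c\otimes\unit_C\in\sfL_\cI$. Thus $\alpha=0$. We conclude that $Lt=0$.
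\end{proof}

\subsection{Colocalizing coideals}

\begin{lemma}\label{lem:retract}
Let $\sfT$ be split of countable size and let $t\neq0$. Then $\ihom(s,t)$ has a non-zero pure-injective retract for some $s\in\sfT$.
\end{lemma}

\begin{proof}
If $t$ is pure-injective, take $s=\unit$. Otherwise, choose a triangle $t\to e\to s$ whose first map is a pure monomorphism to a pure-injective object. By \cref{lem:dimension}(1), quotients of injective modules are injective. So $s$ is pure-injective, and the module
\[
N=\operatorname{coker}\big(h\,\ihom(s,e)\to h\,\ihom(s,s)\big)
\]
is injective. It is non-zero, since a lift of the identity of $s$ to $e$ would make $t$ a retract of $e$. The long exact sequence embeds $N$ in $h(\Sigma\,\ihom(s,t))$, necessarily as a direct summand. As $h$ is full, conservative, and essentially surjective, this summand is realized by a retract.
\end{proof}

\begin{theorem}\label{thm:colocalizing}
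Let $\sfT$ be split of countable size. Then $\sfL\mapsto\sfL^\perp$ is a bijection from the localizing ideals to the colocalizing coideals of $\sfT$.
\end{theorem}

\begin{proof}
By \cref{thm:countable}, every localizing ideal is generated by a set. It is thus the left orthogonal of $\sfL^\perp$, which gives injectivity.

Let $\sfC$ be a colocalizing coideal, and let $\cE$ be the class of its pure-injective objects. This class is closed under products and under the functors $\ihom(s,-)$. So its left orthogonal $\sfL$ is a localizing ideal, say $\sfL=\sfT_\cI=\sfL_\cI$. We show that $\sfC=\sfL^\perp$.

Let $t\in\sfC$ and $C\in\cI$. If $\ihom(\unit_C,t)\neq0$, then by \cref{lem:retract} some $\ihom(s\otimes\unit_C,t)$ has a non-zero retract $e\in\cE$. Each $\varepsilon_V$ with $V\cap C=\varnothing$ acts as zero on $e$. Hence $e\in\sfT_\cI=\sfL$, which forces $[e,e]=0$. This contradiction shows that $\sfC\subseteq\sfL^\perp$.

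Conversely, let $t\in\sfL^\perp$, and let $\alpha\colon c\to t$ be non-zero. By \cref{lem:dimension}(3), the image of $h(\alpha)$ is realized by a pure monomorphism $s\to t$. This map is non-zero, so $s\notin\sfL$, and there is a non-zero map $s\to e$ with $e\in\cE$. Since $e$ is pure-injective, this map is not phantom and extends over $t$. The extension does not kill $\alpha$. Taking the product over all $\alpha$ gives a pure monomorphism $t\to e^0$ with $e^0\in\cE$.

Its cone $e^1$ lies in $\sfL^\perp$, and is pure-injective because $h(e^1)$ is a quotient of $h(e^0)$. By what we just showed, $e^1$ has a pure monomorphism to an object of $\cE$, and this map splits. So $e^1\in\sfC$, and therefore $t\in\sfC$.
\end{proof}

\section{A localizing ideal which is not radical}\label{sec:example}

For a profinite space $P$, let $C(P)$ denote the ring of locally constant $\Q$-valued functions. It is von Neumann regular, so all its modules are flat. Every localizing subcategory of $\sfD(C(P))$ is an ideal, since the unit generates. For a closed subset $K\subseteq P$ and a complex $F$, we write $F|_K=F\otimes_{C(P)}C(K)$. Restriction commutes with homology and coproducts, and it turns filtered intersections of closed sets into colimits. For $K$ clopen, we regard $C(K)$ as an ideal of $C(P)$; it is a projective module.

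\begin{theorem}\label{thm:example}
There are a profinite space $P$ of weight $\aleph_1$ and a complex $T\in\sfD(C(P))$ such that, with $T'=\bigoplus_n\Sigma^nH_n(T)$, we have $T\otimes T\in\langle T'\rangle$ and $T\notin\langle T'\rangle$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The construction}

Let $\Lambda=\omega\times\omega_1$. Let $\Pi=\omega^*\times\omega_1^*$, where $S^*=S\cup\{\infty\}$ is the one-point compactification of the \emph{discrete} set $S$. The points of $\Lambda$ are isolated in $\Pi$. A \emph{node} is a finite sequence $\sigma$ in $\Lambda$. We write $|\sigma|$ for its length, $\sigma|i$ for its initial segments, and $\sigma\lambda$ for its extension by $\lambda\in\Lambda$. Put
\[
P=\prod_{\sigma}\Pi,
\]
with coordinates $x_\sigma=(x'_\sigma,x''_\sigma)$. This is a profinite space of weight $\aleph_1$. For $\sigma=(\lambda_0,\dots,\lambda_{n-1})$, $m\in\omega$, and $\xi\in\omega_1$, define
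\begin{align*}
K_\sigma&=\{x\in P\mid x_{\sigma|i}=\lambda_i\text{ for all }i<n\}, & Z_\sigma&=\{x\in K_\sigma\mid x_\sigma=(\infty,\infty)\},\\
A_{\sigma,m}&=\{x\in K_\sigma\mid x'_\sigma=m\}, & B_{\sigma,\xi}&=\{x\in K_\sigma\mid x''_\sigma=\xi\}.
\end{align*}
The closed sets $Z_\sigma$ are pairwise disjoint, and the other sets are clopen. We call the $A_{\sigma,m}$ and $B_{\sigma,\xi}$ the \emph{strips at $\sigma$}. For $\lambda=(m,\xi)$ we have $A_{\sigma,m}\cap B_{\sigma,\xi}=K_{\sigma\lambda}$. There is a Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
0\to\bigoplus_{\lambda\in\Lambda}C(K_{\sigma\lambda})\to\bigoplus_mC(A_{\sigma,m})\oplus\bigoplus_\xi C(B_{\sigma,\xi})\to C(K_\sigma)\to C(Z_\sigma)\to0,
\end{equation}
whose first map is $f\mapsto(f,-f)$ and whose second map is the sum. Exactness is immediate on stalks.

Let $E_n=\bigoplus_{|\sigma|=n}C(K_\sigma)$. Put $T_0=E_0$, and let $T_{n+1}$ be the direct sum of the modules $C(Y)$ over all strips $Y$ at nodes of length $n$. The maps of \eqref{eq:MV} give inclusions $E_n\subseteq T_n$ and differentials $T_{n+1}\to E_n\subseteq T_n$. This defines a complex $T$ whose module of $n$-cycles is $E_n$, and
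\[
H_n(T)=\bigoplus_{|\sigma|=n}C(Z_\sigma).
\]

\begin{lemma}\label{lem:square}
There is an equivalence $T\otimes T\simeq\bigoplus_\sigma\Sigma^{2|\sigma|}C(Z_\sigma)$.
\end{lemma}

\begin{proof}
Put $U=T\otimes T$. Since the $Z_\sigma$ are disjoint, the K\"unneth formula gives $H_{2n}(U)=H_n(T)$ and $H_{2n+1}(U)=0$. Consider the connecting map $\Sigma^{2n}H_{2n}(U)\to\Sigma\tau_{\geqslant2n+1}U$. By \eqref{eq:MV}, its source is a complex of projectives in degrees $2n$ to $2n+2$. Its target has homology only in degrees at least $2n+3$. So this map is zero, and we obtain maps $\Sigma^{2n}H_{2n}(U)\to\tau_{\geqslant2n}U\to U$. Their sum is a quasi-isomorphism.
\end{proof}

\subsection{A secondary operation}

Call a subset of $\Lambda$ \emph{small} if it is the union of a set meeting each $\{m\}\times\omega_1$ in a finite set and a set meeting each $\omega\times\{\xi\}$ in a finite set. Small sets are closed under subsets and finite unions. The set $\Lambda$ is not small: a set of the first kind is countable, so it misses some $\omega\times\{\xi\}$ entirely. We say that a statement holds for \emph{almost all} $\lambda$ if it holds outside a small set.

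Let $o=(0,0)\in\Lambda$. Define closed subsets
\[
P_\sigma=\{x\in K_\sigma\mid x_\tau=o\text{ for every node }\tau\text{ incomparable with }\sigma\},
\]
and put $H_*^\sigma(F)=H_*(F|_{P_\sigma})$. Note that $P_{\sigma\lambda}\subseteq P_\sigma$. For a strip $Y$ at $\sigma$ and a finite set $S$ of proper extensions of $\sigma$, let
\[
Y[S]=\{x\in P_\sigma\cap Y\mid x_\tau=o\text{ for all }\tau\in S\},\qquad Y^\circ=\bigcap_SY[S].
\]
If no member of $S$ begins with $\sigma\lambda$, then all members of $S$ are incomparable with $\sigma\lambda$. Therefore
\begin{equation}\label{eq:cofinite}
P_{\sigma\lambda}\subseteq Y[S]\quad\text{for all but finitely many of the $\lambda$ with }K_{\sigma\lambda}\subseteq Y.
\end{equation}

Let $\sfA$ be the localizing subcategory of those complexes $F$ for which $F|_{Y^\circ}$ is acyclic for every strip $Y$ at every node. No point of any $Y^\circ$ has a coordinate equal to $(\infty,\infty)$. Hence $\sfA$ contains all the modules $C(Z_\tau)$, and it contains $T$.

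Let $F\in\sfA$, and let $\eta\in H_j^\sigma(F)$ be represented by a cycle $z$. For each strip $Y$ at $\sigma$, the complex $F|_{Y^\circ}=\colim_SF|_{Y[S]}$ is acyclic. So we can choose a finite set $S_Y$ and a chain $u_Y\in F|_{Y[S_Y]}$ with $du_Y=z|_{Y[S_Y]}$. By \eqref{eq:cofinite}, for almost all $\lambda=(m,\xi)$ both $u_{A_{\sigma,m}}$ and $u_{B_{\sigma,\xi}}$ restrict to $P_{\sigma\lambda}$. For these $\lambda$, set
\[
\partial_\lambda\eta=\big[\,u_{A_{\sigma,m}}|_{P_{\sigma\lambda}}-u_{B_{\sigma,\xi}}|_{P_{\sigma\lambda}}\big]\in H_{j+1}^{\sigma\lambda}(F).
\]

\begin{lemma}\label{lem:operation}
Up to agreement for almost all $\lambda$, the family $(\partial_\lambda\eta)_\lambda$ depends only on $\eta$. It is additive in $\eta$, natural in $F\in\sfA$, and compatible with suspension up to sign.
\end{lemma}

\begin{proof}
Two choices of $u_Y$ differ by a cycle on some $Y[S]$. As $F|_{Y^\circ}$ is acyclic, this cycle becomes a boundary after enlarging $S$. By \eqref{eq:cofinite}, the two resulting families agree outside a small set. If $z$ is replaced by $z+dw$, we may replace each $u_Y$ by $u_Y+w$, which leaves the differences unchanged. Additivity, compatibility with suspension, and naturality for chain maps follow from the formula. Quasi-isomorphisms induce isomorphisms on all the groups involved, so naturality passes to the derived category.
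\end{proof}

\subsection{Well-founded classes}

For $F\in\sfA$, we define by recursion on the ordinal $\gamma$, for all nodes at once, when a class $\eta\in H^\sigma_j(F)$ has \emph{rank at most $\gamma$}. This holds if $\eta=0$, or if for almost all $\lambda$ the class $\partial_\lambda\eta$ has rank at most $\beta$ for some $\beta<\gamma$. We call $\eta$ \emph{well-founded} if it has rank at most some ordinal, and the least such ordinal is its \emph{rank}.

By \cref{lem:operation} and induction on the rank, well-founded classes are closed under sums and under maps in $\sfA$. If $\partial_\lambda\eta$ is well-founded for almost all $\lambda$, then so is $\eta$, since the ranks of these classes form a set of ordinals.

\begin{lemma}\label{lem:wellfounded}
Let $\sfW$ consist of those $F\in\sfA$ for which all classes in all $H_j^\sigma(F)$ are well-founded. Then $\sfW$ is a localizing subcategory containing every $C(Z_\tau)$.
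\end{lemma}

\begin{proof}
Closure under suspensions and retracts is clear. A class in a coproduct is a finite sum of classes coming from the summands, so $\sfW$ is closed under coproducts.

Let $F'\to F\to F''$ be a triangle with $F',F''\in\sfW$, and let $\eta\in H_j^\sigma(F)$ have image $\eta''\in H_j^\sigma(F'')$. We show that $\eta$ is well-founded by induction on the rank of $\eta''$, for all $\sigma$ and $j$ at once. If $\eta''=0$, then $\eta$ comes from $F'$ and is well-founded. Otherwise, for almost all $\lambda$, the image $\partial_\lambda\eta''$ of $\partial_\lambda\eta$ has smaller rank. These $\partial_\lambda\eta$ are well-founded by induction, and hence so is $\eta$.

Finally, suppose that $|\sigma|>|\tau|$. Then $\tau$ is a proper initial segment of $\sigma$ or is incomparable with it. In both cases $x_\tau\in\Lambda$ for all $x\in P_\sigma$, so $H_*^\sigma(C(Z_\tau))=0$. Descending induction on $|\sigma|$ now shows that $C(Z_\tau)\in\sfW$.
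\end{proof}

\begin{proof}[Proof of \cref{thm:example}]
We have $T\otimes T\in\langle T'\rangle$ by \cref{lem:square}, and $\langle T'\rangle\subseteq\sfW$ by \cref{lem:wellfounded}. It remains to show that $T\notin\sfW$.

Let $z_\sigma$ be the function $1$ in the summand $C(K_\sigma)$ of $E_{|\sigma|}\subseteq T_{|\sigma|}$, and let $\eta_\sigma\in H^\sigma_{|\sigma|}(T)$ be its class. This class is non-zero because $Z_\sigma\cap P_\sigma\neq\varnothing$. To compute $\partial_\lambda\eta_\sigma$, take $S_Y=\varnothing$, and let $u_Y$ be the function $1$ in the summand $C(Y)$ of $T_{|\sigma|+1}$. For $\lambda=(m,\xi)$, the chain $u_{A_{\sigma,m}}-u_{B_{\sigma,\xi}}$ agrees with $z_{\sigma\lambda}$ over $K_{\sigma\lambda}$. Thus
\[
\partial_\lambda\eta_\sigma=\eta_{\sigma\lambda}\quad\text{for almost all }\lambda.
\]
If $T$ were in $\sfW$, we could choose $\sigma$ with $\eta_\sigma$ of least rank. Since $\eta_\sigma\neq0$ and $\Lambda$ is not small, some $\eta_{\sigma\lambda}$ would have smaller rank. This is a contradiction.
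\end{proof}

\part{Profinite equivariant spectra}\label{part:equivariant}

We now fix a profinite group $G$ and use the continuous model $\Sp_G=\colim^\omega_U\Sp_{G/U}$ of \cite[Section 6]{BBB}. Here and below, $U$ denotes an open normal subgroup. \cref{sec:rational} proves the rational main results and \cref{sec:integral} the integral ones.

\section{Localizing ideals of rational \texorpdfstring{$G$}{G}-spectra}\label{sec:rational}

\begin{recollection}\label{rec:rational}
Put $X=\Sub(G)/G$. We use the following facts from \cite[Sections 10 and 12.1]{BBB}.
\begin{enumerate}
\item The category $\Sp_{G,\Q}^\omega$ is the filtered colimit of the categories $\Sp_{G/U,\Q}^\omega$. Each of these is a finite product of bounded derived categories of finite-dimensional rational representations of finite groups.
\item The ring $[\unit,\unit]$ is the rational Burnside ring $C(X)$, and $X$ is the Balmer spectrum.
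\item There is a fully faithful geometric functor $\iota\colon\sfD(C(X))\to\Sp_{G,\Q}$.
\end{enumerate}
\end{recollection}

\subsection{The classification}

\begin{theorem}\label{thm:rational}
If $G$ has weight less than $\aleph_\omega$, then $\sfL\mapsto\cI(\sfL)$ is a bijection from the radical localizing ideals of $\Sp_{G,\Q}$ to the localizing families on $\Sub(G)/G$. If $G$ is second countable, then there are bijections
\[
\left\{\begin{matrix}\text{colocalizing coideals}\\ \text{of }\Sp_{G,\Q}\end{matrix}\right\}
\xleftarrow{\ \sfL^\perp\ }
\left\{\begin{matrix}\text{localizing ideals}\\ \text{of }\Sp_{G,\Q}\end{matrix}\right\}
\xrightarrow{\ \cI(\sfL)\ }
\left\{\begin{matrix}\sigma\text{-ideals on}\\ \Sub(G)/G\end{matrix}\right\}.
\]
\end{theorem}

\begin{proof}
By Maschke's theorem, each $\Sp_{G/U,\Q}$ is split of countable size. Every morphism of $\Sp_{G,\Q}^\omega$ comes from a finite stage. So $\Sp_{G,\Q}$ is split, and it has size at most $\aleph_n$ whenever $G$ has weight at most $\aleph_n$. Now apply \cref{thm:radical,thm:countable,thm:colocalizing}.
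\end{proof}

\begin{remark}\label{rem:mackey}
Since $\Sp_{G,\Q}$ is split, every compact object is a retract of a finite sum of suspensions of orbits $G/K_+$ with $K$ open. So $t$ lies in the ideal $\sfT_\cI$ exactly when every element of every $\pi_j^K(t)$ has support in $\cI$, as an element of a module over the Burnside ring. The Balmer--Favi support of $\sfT_\cI$ is the union of the members of $\cI$, because $t\otimes\unit_{\{x\}}\neq0$ if and only if $x$ lies in the support of some such element.
\end{remark}

\begin{corollary}
Let $G$ be second countable. If $\Sub(G)/G$ is countable, then localizing ideals correspond to its subsets. Otherwise, exactly $2^{2^{\aleph_0}}$ localizing ideals have full support.
\end{corollary}

\begin{proof}
In the first case, a $\sigma$-ideal consists of all closed subsets of its union. In the second, $X$ contains a copy of $K\times K$, where $K$ is the Cantor set. For $S\subseteq K$, consider the $\sigma$-ideal generated by all points of $X$ and the fibers $\{s\}\times K$ with $s\in S$. It contains no other fiber, so these $\sigma$-ideals are distinct. The upper bound holds because $X$ has $2^{\aleph_0}$ closed subsets.
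\end{proof}

\begin{example}
For $G=\Z_p^2$, the direct summands of rank one form a closed subspace $\mathbb{P}^1(\Q_p)$ of $\Sub(G)$. Its countable closed subsets, its closed null sets, its nowhere dense closed subsets, and all of its closed subsets give a strictly increasing chain of four localizing ideals with the same support. The smallest is generated by the objects $\unit_{\{x\}}$ for $x\in\mathbb{P}^1(\Q_p)$.
\end{example}

\begin{remark}
\cref{lem:dimension} shows that rational Mackey functors for a second countable group have injective dimension at most one. This conflicts with the last remark of \cite[Section 12]{BBB}, which identifies that dimension with a Cantor--Bendixson rank. That remark appears to be in error, and we do not use it.
\end{remark}

\subsection{Groups which are not second countable}

\begin{lemma}\label{lem:cube}
If $G$ is not second countable, then $\{0,1\}^{\omega_1}$ embeds in $\Sub(G)/G$ as a closed subspace.
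\end{lemma}

\begin{proof}
No countable intersection of open normal subgroups is trivial. So for $\xi<\omega_1$ we can recursively choose an open normal subgroup $U_\xi$ that does not contain $N_\xi=\bigcap_{\nu<\xi}U_\nu$. Put $M_\xi=U_\xi N_\xi$. If $\xi$ is a limit ordinal, then by compactness the open subgroup $M_\xi$ contains $N_{f(\xi)}$ for some $f(\xi)<\xi$. By Fodor's lemma, $f$ takes a constant value $\gamma$ on an uncountable set. The group $G/N_\gamma$ has only countably many open subgroups. Hence $M_\xi$ equals a fixed group $M$ for all $\xi$ in some uncountable set $S$.

For $\xi\in S$, the subgroup $N_\xi\subseteq M$ surjects onto $M/U_\xi\neq1$ and maps trivially to $M/U_\nu$ for $\nu\in S$ with $\nu<\xi$. By induction, $M$ surjects onto every finite product of these quotients. By compactness, the map
\[
q\colon M\to\prod_{\xi\in S}M/U_\xi
\]
is surjective. For $J\subseteq S$, let $H_J$ be the preimage of the subproduct indexed by $J$. These subgroups are distinct. They are normal in $G$, since $H_J=M\cap\bigcap_{\xi\in S\setminus J}U_\xi$.

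For any $U$, the open subgroup $q(U\cap M)$ contains the subproduct indexed by the complement of a finite set $S_0$. So $H_JU$ depends only on $J\cap S_0$. Thus $J\mapsto H_J$ is a continuous injection $\{0,1\}^S\to\Sub(G)/G$ of compact Hausdorff spaces.
\end{proof}

\begin{theorem}\label{thm:sharp}
For a profinite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is second countable;
\item $\sfL\mapsto\cI(\sfL)$ is a bijection from the localizing ideals of $\Sp_{G,\Q}$ to the localizing families on $\Sub(G)/G$;
\item every localizing ideal of $\Sp_{G,\Q}$ is radical;
\item rational $G$-spectra with isomorphic graded homotopy Mackey functors generate the same localizing ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
\cref{thm:rational,lem:baire} show that (1) implies (2). If (2) holds, then by \cref{prop:basic} every localizing ideal has the form $\sfT_\cI$. This gives (3), and it gives (4) by \cref{rem:mackey}.

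Suppose that $G$ is not second countable. We show that (3) and (4) both fail. Let $P$, $T$, and $T'$ be as in \cref{thm:example}. Having weight $\aleph_1$, the space $P$ embeds in $\{0,1\}^{\omega_1}$, and hence in $X$ by \cref{lem:cube}. Regard $T$ and $T'$ as complexes over $C(X)$; this preserves coproducts and tensor products. Put $t=\iota T$ and $t'=\iota T'$. Then $t\otimes t\in\langle t'\rangle$.

The right adjoint $\rho$ of $\iota$ preserves coproducts and satisfies the projection formula $\rho(\iota F\otimes u)\simeq F\otimes\rho(u)$. So the exact, coproduct-preserving functor $u\mapsto\rho(u)|_P$ takes $\langle t'\rangle$ into $\langle T'\rangle$. It takes $t$ to $T$, as $\iota$ is fully faithful. Therefore $t\notin\langle t'\rangle$, and $\langle t'\rangle$ is not radical.

Finally, the projection and K\"unneth formulas give isomorphisms
\[
[c,\iota F]\cong H_0\big(F\otimes\rho(c^\vee)\big)\cong\bigoplus_jH_j(F)\otimes_{C(X)}H_{-j}\big(\rho(c^\vee)\big),
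\]
natural in the compact object $c$. Since $T$ and $T'$ have the same homology, $t$ and $t'$ have isomorphic homotopy Mackey functors. So (4) fails as well.
\end{proof}

\section{Conservativity of geometric fixed points}\label{sec:integral}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:conservative}
Let $p$ be a prime. The functors $(\Phi^H)_{H\in\Sub(G)}$ are jointly conservative on $p$-local $G$-spectra if and only if the Sylow $p$-subgroups of $G$ are finite. Consequently, they are jointly conservative on $\Sp_G$ if and only if all Sylow subgroups of $G$ are finite.
\end{theorem}

The second assertion follows from the first, since geometric fixed points commute with $p$-localization and a non-zero $G$-spectrum has a non-zero localization at some prime. The two directions of the first assertion are \cref{prop:infinite,prop:finite}.

\begin{recollection}
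By \cite[Section 6]{BBB}, each $\Phi^H$ is a geometric functor with $\Phi^H\circ\infl_{G/U}^G\simeq\Phi^{HU/U}$, and maps between compact objects of $\Sp_G$ are computed as colimits over the finite quotients. Suppose that $y_U\in\Sp_{G/U}$ are objects with coherent maps $\infl y_U\to y_{U'}$ for $U'\leqslant U$, and put $y=\colim_U\infl y_U$. It follows that
\begin{equation}\label{eq:continuity}
\pi_*^G(y)\cong\colim_U\pi_*^{G/U}(y_U),\qquad\Phi^H(y)\simeq\colim_U\Phi^{HU/U}(y_U).
\end{equation}
Every $t\in\Sp_G$ has this form, with $y_U=t^U$ its categorical fixed points. Moreover, $\pi_*^K(t)=\pi_*^{K/U}(t^U)$ for every subgroup $K$ containing $U$.
\end{recollection}

\subsection{Infinite Sylow subgroups}

\begin{proposition}\label{prop:infinite}
If $G$ has an infinite Sylow $p$-subgroup, then there is a non-zero $p$-local $t\in\Sp_G$ with $\Phi^H(t)=0$ for every closed subgroup $H$.
\end{proposition}

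\begin{proof}
Zelmanov proved that every infinite profinite group has an infinite abelian subgroup \cite[Theorem 2]{Zel}. So $G$ has an infinite closed abelian pro-$p$-subgroup $A$. Let $A^\vee$ be its group of continuous characters, and put $A_U=AU/U$. Consider the commutative ring $G/U$-spectra
\[
b_U=\ihom\big((E(G/U)\times G/AU)_+,KU\big),
\]
where $KU$ is inflated from the trivial group. Pullback along the projections makes them into a system as above. Let $b=\colim_U\infl b_U$, a commutative ring in $\Sp_G$.

We have $\pi_*^{G/U}(b_U)=KU^{-*}(BA_U)$. By Atiyah's completion theorem \cite{Ati}, this vanishes in odd degrees, and in degree zero it is the completed representation ring of $A_U$. Since $A_U$ is an abelian $p$-group, this ring reduces modulo $p$ to $\F_p[A_U^\vee]$. Hence \eqref{eq:continuity} gives
\[
\pi_0^G(b/p)\cong\F_p[A^\vee].
\]

As $A^\vee$ is an infinite torsion group, we can choose characters $\chi_1,\chi_2,\dots$ such that $\chi_k$ is not in the subgroup generated by the earlier ones. Put $x_k=[\chi_k]-1\in\pi_0^G(b)$. Each product $x_1\cdots x_k$ is non-zero in $\F_p[A^\vee]$. Indeed, the element $x_1\cdots x_{k-1}$ is non-zero by induction, and it and its translate by $\chi_k$ are supported on different cosets of that subgroup. So the $p$-local $G$-spectrum
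\[
t=\colim\big(b/p\xrightarrow{x_1}b/p\xrightarrow{x_2}b/p\xrightarrow{x_3}\cdots\big)
\]
has $\pi_0^G(t)\neq0$.

Let $H\neq1$, and take $U$ so small that $H_U=HU/U\neq1$. The ring $\Phi^{H_U}(b_U)$ is an algebra over the Tate construction $KU^{tH_U}$. By Greenlees and Sadofsky \cite{GS}, the Tate construction of Morava $K$-theory vanishes for every finite group. Since $KU/p$ is a finite sum of suspensions of $K(1)$, the prime $p$ is invertible in $KU^{tH_U}$. Thus $\Phi^{H_U}(b_U/p)=0$, and $\Phi^H(t)=0$ by \eqref{eq:continuity}.

For $H=1$, we have $\pi_0\Phi^1(b)=\colim_UKU^0(G/AU)$. Each $x_k$ has virtual dimension zero, so it maps to zero in this ring. All the maps in the colimit computing $\Phi^1(t)$ are therefore null, and $\Phi^1(t)=0$.
\end{proof}

\subsection{Finite Sylow subgroups}

\begin{lemma}\label{lem:injective}
Let $\Gamma$ be a finite group, and let $y$ be a $p$-local $\Gamma$-spectrum with $\Phi^H(y)=0$ whenever $p$ divides $[\Gamma:H]$. Then $\pi_*^\Gamma(y)\to\prod_{H\leqslant\Gamma}\pi_*\Phi^H(y)$ is injective.
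\end{lemma}

\begin{proof}
By Dress \cite{Dre}, the unit of the $p$-local Burnside ring is a sum of orthogonal idempotents indexed by the conjugacy classes of $p$-perfect subgroups $L$. The idempotent for $L$ has mark $1$ at $H$ if $\mathrm{O}^p(H)$ is conjugate to $L$, and mark $0$ otherwise. If $\mathrm{O}^p(H)=L$ and $[\Gamma:H]$ is prime to $p$, then $H/L$ is a Sylow $p$-subgroup of $N_\Gamma(L)/L$. This determines $H$ up to conjugacy. After splitting $y$ by these idempotents, we may thus assume that its geometric fixed points vanish away from the conjugacy class of a single subgroup $H$ of index prime to $p$.

The Burnside element $[\Gamma/H]$ acts on $\Phi^H(y)$ as the unit $|N_\Gamma(H)/H|$, so it acts on $y$ as an equivalence. On $\pi_*^\Gamma(y)$ it is restriction to $H$ followed by transfer. Hence $\pi_*^\Gamma(y)\to\pi_*^H(y)$ is injective. Since $y$ vanishes on all proper subgroups of $H$, we have $\pi_*^H(y)\cong\pi_*\Phi^H(y)$.
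\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that the Sylow $p$-subgroups of $G$ are finite. If $t\in\Sp_G$ is $p$-local and $\Phi^H(t)=0$ for all closed subgroups $H$, then $t=0$.
\end{proposition}

\begin{proof}
Choose an open normal subgroup $N$ meeting a Sylow $p$-subgroup trivially. Then $N$ has order prime to $p$. We show that $\pi_*^K(t)=0$ for every open subgroup $K$, by induction on $|KN/N|$.

Let $U\leqslant K\cap N$, and suppose that $H/U\leqslant K/U$ has index divisible by $p$. Then $HN\neq KN$, since otherwise $[K:H]$ would divide $[K\cap N:U]$. By induction, $t^U$ vanishes on restriction to $H/U$, so $\Phi^{H/U}(t^U)=0$. Thus \cref{lem:injective} applies to the restriction of $t^U$ to $K/U$.

Suppose that $0\neq\alpha\in\pi_j^K(t)$. Let $S_U$ be the set of subgroups $Q\leqslant K/U$ for which $\alpha$ has non-zero image in $\pi_j\Phi^Q(t^U)$. It is finite, and it is non-empty by the lemma. For $U'\leqslant U$, let $Q'\leqslant K/U'$ have image $Q\leqslant K/U$. The map $\infl t^U\to t^{U'}$ induces a map $\Phi^Q(t^U)\to\Phi^{Q'}(t^{U'})$ that respects the images of $\alpha$. So $Q'\in S_{U'}$ implies $Q\in S_U$.

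The inverse limit of the sets $S_U$ is therefore non-empty. An element of it is a closed subgroup $H\leqslant K$ with $HU/U\in S_U$ for all such $U$. By \eqref{eq:continuity}, $\alpha$ has non-zero image in $\pi_j\Phi^H(t)$, contrary to the hypothesis.
\end{proof}

\begin{example}
Geometric fixed points are jointly conservative for the infinite group $\prod_p\Z/p$. They are not for $\Z_p$, for $\prod_{\mathbb{N}}\Z/p$, or for any compact $p$-adic Lie group of positive dimension.
\end{example}

\begin{thebibliography}{BHLM}

\bibitem[Aok]{Aok} K.~Aoki, \emph{On cohomology of locally profinite sets}, preprint, 2024.

\bibitem[Ati]{Ati} M.~F.~Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem[Aus]{Aus} M.~Auslander, \emph{On the dimension of modules and algebras III}, Nagoya Math. J. \textbf{9} (1955).

\bibitem[BBB]{BBB} S.~Balchin, D.~Barnes, and T.~Barthel, \emph{Profinite equivariant spectra and their tensor-triangular geometry}, arXiv:2401.01878.

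\bibitem[BF]{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011).

\bibitem[BGS]{BGS} S.~Balchin, J.~O.~G\'omez, and G.~Stevenson, \emph{The importance of being isolated}, arXiv:2605.19617.

\bibitem[BHLM]{BHLM} R.~Burklund, M.~Hausmann, I.~Levy, and L.~Meier, \emph{Periodicity in $G$-spectra}, arXiv:2612.04707.

\bibitem[BHS]{BHS} T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023).

\bibitem[Chr]{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998).

\bibitem[CM]{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021).

\bibitem[DP]{DP} W.~G.~Dwyer and J.~H.~Palmieri, \emph{The Bousfield lattice for truncated polynomial algebras}, Homology Homotopy Appl. \textbf{10} (2008).

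\bibitem[Dre]{Dre} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969).

\bibitem[Fuh]{Fuh} Y.~Fuhrmann, \emph{Profinite Borel completeness and smooth Artin motives}, arXiv:2606.25943.

\bibitem[GS]{GS} J.~P.~C.~Greenlees and H.~Sadofsky, \emph{The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. \textbf{222} (1996).

\bibitem[Kap]{Kap} I.~Kaplansky, \emph{On the dimension of modules and algebras X}, Nagoya Math. J. \textbf{13} (1958).

\bibitem[KL]{KL} H.~Krause and J.~C.~Letz, \emph{The spectrum of a well-generated tensor triangulated category}, arXiv:2203.03249.

\bibitem[KLW]{KLW} A.~S.~Kechris, A.~Louveau, and W.~H.~Woodin, \emph{The structure of $\sigma$-ideals of compact sets}, Trans. Amer. Math. Soc. \textbf{301} (1987).

\bibitem[KMN]{KMN} A.~Krause, J.~McCandless, and T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

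\bibitem[Kra]{Kra} H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000).

\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[OAI]{OAI} OpenAI, \emph{Cyclic length and chromatic fixed-point loss}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Oso]{Oso} B.~L.~Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968).

\bibitem[San]{San} W.~T.~Sanders, \emph{Support and vanishing for non-Noetherian rings and tensor triangulated categories}, arXiv:1710.10199.

\bibitem[Sie]{Sie} W.~Sierpi\'nski, \emph{Sur quelques propositions concernant la puissance du continu}, Fund. Math. \textbf{38} (1951).

\bibitem[Ste14]{Ste14} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. \textbf{16} (2014).

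\bibitem[Ste17]{Ste17} G.~Stevenson, \emph{The local-to-global principle for triangulated categories via dimension functions}, J. Algebra \textbf{473} (2017).

\bibitem[Wie]{Wie} R.~Wiegand, \emph{Sheaf cohomology of locally compact totally disconnected spaces}, Proc. Amer. Math. Soc. \textbf{20} (1969).

\bibitem[Zel]{Zel} E.~I.~Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992).

\end{thebibliography}

\end{document}
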